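\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bzeta}{\bm{\zeta}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
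\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[The Hasse principle for almost all cubic surfaces]
{An elementary proof that almost all cubic surfaces satisfy the Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Browning and Zanoli recently proved that almost all cubic surfaces over $\QQ$,
ordered by height, satisfy the Hasse principle. We give a short and
self-contained proof, which also recovers their bound for the smallest rational
point and slightly improves their estimate for the exceptional set. The equation
$F(\x)=0$ is compared with nearby equations $F(\x)=m$ by adding a small cubic
form to $F$, so that no moment of the counting function has to be evaluated
asymptotically.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
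\tableofcontents

\section{Introduction}

A cubic surface over $\QQ$ may have points over $\RR$ and over every $\QQ_p$
without having a rational point. Poonen and Voloch~\cite{PV} conjectured that
such failures of the Hasse principle have density zero among the Fano
hypersurfaces of any given degree and dimension. Browning, Le Boudec and
Sawin~\cite{BLS} confirmed this apart from the case of cubic surfaces, which was
recently settled by Browning and Zanoli~\cite{BZ} using the machinery
of~\cite{BLS}. This paper gives a proof for cubic surfaces which dispenses with
that machinery.

We keep the notation of~\cite{BZ}. A cubic surface $V\subset\PP^3$ over $\QQ$
has a primitive coefficient vector $\ba_V\in\ZZ^{20}$, unique up to sign. Let
$\VV(A)$ be the set of $V$ with $\norm{\ba_V}\leq A$, where $\norm{\cdot}$ is the
Euclidean norm, so that $\#\VV(A)\asymp A^{20}$. Let $\VV^{\loc}(A)$ be the subset
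of everywhere locally soluble surfaces, and set
\[
 \rho(A)=\frac{\#\{V\in\VV(A):V(\QQ)\neq\emptyset\}}{\#\VV(A)},
 \qquad
 \rho^{\loc}=\lim_{A\to\infty}\frac{\#\VV^{\loc}(A)}{\#\VV(A)}.
\]
This limit exists by~\cite[Theorem~3.6]{PV}; see~\cite[Remark~2.2]{BK} for the
Euclidean ordering. The result we reprove is~\cite[Theorem~1.1]{BZ}.

\begin{theorem}\label{thm:main}
The proportion $\rho(A)$ tends to $\rho^{\loc}$ as $A\to\infty$. More precisely,
\[
 \frac{\#\{V\in\VV^{\loc}(A):V(\QQ)=\emptyset\}}{\#\VV(A)}\ll(\log A)^{-1/90}.
\]
\end{theorem}

The exponent obtained in~\cite{BZ} is $1/144$. Beneish and Keyes~\cite{BK} have
computed that $\rho^{\loc}\approx0.999927$, so over $99.99\%$ of cubic surfaces
have a rational point.

Let $\mathfrak M(V)$ be the least Euclidean norm of a non-zero $\x\in\ZZ^4$
representing a point of $V$, with $\mathfrak M(V)=\infty$ if there is none. The
same argument yields~\cite[Theorem~1.4]{BZ}.

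\begin{theorem}\label{thm:height}
If $\psi:\RR_{>0}\to\RR_{>0}$ and $\psi(u)/u\to\infty$ as $u\to\infty$, then the
proportion of $V\in\VV(A)$ with $\mathfrak M(V)\leq\psi(\norm{\ba_V})$ tends to
$\rho^{\loc}$ as $A\to\infty$.
\end{theorem}

The paper~\cite{BZ} also bounds the frequency of Brauer--Manin obstructions.
That result is independent of these two, and we do not consider it.

\subsection*{Outline of the argument}

As in the work of Br\"udern and Dietmann~\cite{BD} on diagonal equations, the
strategy of~\cite{BLS,BZ} is to show that the number of points of bounded height
is close in mean square to a local count, which is rarely small. In~\cite{BZ}
the square is expanded into three moments, each is evaluated asymptotically, and
the main terms cancel. This draws on~\cite{BLS} for lattice point asymptotics,
determinant formulae, volume calculations and averages of inverse determinants.
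The lower bound for the local count is~\cite[Proposition~2.4]{BLS}, whose proof
occupies Section~5 of that paper.

We instead compare the number $N_F(0)$ of solutions of $F(\x)=0$ in a suitable
set with the number $N_F(m)$ of solutions of $F(\x)=m$. Here $m$ is divisible by
all small integers, and is somewhat smaller than a typical value of $F$. For
most pairs $\x,\y$ there is an integral cubic form $H$, with coefficients much
smaller than $A$, such that
\[
 H(\x)=0,\qquad H(\y)=m.
\]
The translation $F\mapsto F+H$ hardly changes the distribution of a random form
of height about $A$. It preserves $F(\x)$, and it turns the condition $F(\y)=0$
into $F(\y)=m$. Hence the terms in the mean square of $N_F(0)-N_F(m)$ nearly
cancel in pairs, and none of them needs to be computed. Translation also
supplies the upper bounds that we need for these terms. We construct $H$ in
Section~\ref{sec:forms} and carry out the comparison in
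Section~\ref{sec:variance}.

The average of $N_F(m)$ over $m$ is our local count. It involves only a
congruence and an inequality, and Section~\ref{sec:local} bounds it from below
using Hensel's lemma and the intermediate value theorem. The theorems follow in
Section~\ref{sec:proofs}. Beyond textbook facts, the only result we quote is the
existence of $\rho^{\loc}$.

Several ideas are borrowed. Restricting to points cut out by small linear forms
is the key step of~\cite{BZ}, following Zanoli~\cite{Z}. The products of linear
forms in Lemma~\ref{lem:interpolate} come from~\cite[Lemma~2.1]{BZ}, which builds
on~\cite[Lemma~3.15]{BLS}. Section~\ref{sec:local} is a shortened version of the
approach of~\cite[Section~5]{BLS}, in which local densities are controlled by
the gradient at a local zero. Finally, comparing two right-hand sides of an
equation, without evaluating either count, recalls Linnik's use of coherent
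numbers in the dispersion method~\cite{Linnik}.

\subsection*{Notation}

For a vector or a polynomial, $|\cdot|$ denotes the largest absolute value of an
entry or a coefficient. The standard basis vectors are $\ee_0,\dots,\ee_3$. Let
$\cF\cong\ZZ^{20}$ be the group of integral cubic forms in $X_0,\dots,X_3$, and
let $\cF(A)=\{F\in\cF:|F|\leq A\}$. We write $\cF^{\loc}(A)$ for the set of
$F\in\cF(A)$ with a non-trivial zero over $\RR$ and over every $\QQ_p$.

All implied constants are absolute, and $A$ exceeds a suitable absolute
constant. In Sections~\ref{sec:forms}--\ref{sec:variance}, $w$ is an integer and
\[
 1\leq w\leq(\log A)^{1/2},\qquad B=wA,\qquad W=w!.
\]
Note that $w\leq W\leq w^w=A^{o(1)}$.

\section{Bounds for interpolating forms}\label{sec:forms}

Call $\x\in\ZZ^4$ \emph{special} if $L(\x)=0$ for some non-zero integral linear
form $L$ with $|L|\leq B^{3/10}$. Call $\x$ \emph{good} if it is primitive, is not
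special, and satisfies $B\leq|\x|\leq3B$. Let $\Xi$ be the set of good points, so
that $\#\Xi\ll B^4$.

\begin{lemma}\label{lem:good}
There are $O(B^{39/10})$ special points with $|\x|\leq3B$. Every good point is a
common zero of three linearly independent integral linear forms $L_1,L_2,L_3$
with $|L_r|\ll B^{2/5}$.
\end{lemma}

\begin{proof}
Let $L$ be a primitive linear form with $|L|=q\leq B^{3/10}$, and suppose that
the coefficient of $X_0$, say, is $\pm q$. A zero of $L$ is determined by
$(x_1,x_2,x_3)$, which lies in one of $q^2$ classes modulo $q$. So $L$ has
$O(B^3/q)$ zeros with $|\x|\leq3B$. There are $O(q^3)$ forms with $|L|=q$, and
summing over $q$ gives the first claim.

Now let $\x$ be good and let $T\geq B^{3/10}$ be an integer. The $(T+1)^4$ linear
forms with coefficients in $\{0,\dots,T\}$ take $O(TB)$ values at $\x$, so
$\gg T^3/B$ of them take the same value. Subtracting one of these from each, we
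obtain $\gg T^3/B$ forms with $|L|\leq T$ and $L(\x)=0$. Any two are at distance
more than $B^{3/10}$, since $\x$ is not special. A two-dimensional subspace
therefore contains only $O(T^2/B^{3/5})$ of them. If $T$ is a sufficiently large
constant times $B^{2/5}$, they cannot all lie in such a subspace.
\end{proof}

Let $\x,\y\in\Xi$ with $\y\neq\pm\x$. The image of $\y$ in the free abelian group
$\ZZ^4/\ZZ\x$ is a positive multiple of a primitive element. Thus
\begin{equation}\label{eq:split}
 \y=n\x+g\z,
\end{equation}
where $n$ and $g\geq1$ are integers and $\x,\z$ form part of a basis of $\ZZ^4$.
Here $g=g(\x,\y)$ is unique and $\z$ is unique modulo $\ZZ\x$. Put
\[
 h=h(\x,\y)=\max_{i,j}|x_iz_j-x_jz_i|.
\]
This is the height of the line through the two points, and
\begin{equation}\label{eq:gh}
 gh=\max_{i,j}|x_iy_j-x_jy_i|\leq18B^2.
\end{equation}

\begin{lemma}\label{lem:interpolate}
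Let $\x\in\Xi$ and $m\in\ZZ$.
\begin{enumerate}
\item[(i)] There is a form $H\in\cF$ with $H(\x)=m$ and
$|H|\ll|m|/B^3+B^{2/5}$.
\item[(ii)] If $\y\in\Xi\setminus\{\pm\x\}$ and $g\mid m$, there is a form
$H\in\cF$ with
\[
 H(\x)=0,\qquad H(\y)=m,\qquad |H|\ll\frac{|m|}{ghB}+B^{4/5}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (ii). We find one solution that is integral and one that is real
and small, and then round their difference. Choose integral linear forms $L,M$
with $L(\x)=0$, $L(\z)=1$ and $M(\y)=1$, so that $L(\y)=g$. Choose $i,j$ attaining
the maximum in~\eqref{eq:gh}, and $k$ with $|y_k|\geq B$. The cubic forms
\[
 H_0=\frac mg\,LM^2,\qquad
 H_1=m\cdot\frac{x_iX_j-x_jX_i}{x_iy_j-x_jy_i}\cdot\frac{X_k^2}{y_k^2}
\]
both take the value $0$ at $\x$ and the value $m$ at $\y$. The first is integral,
and the second satisfies $|H_1|\ll|m|/(ghB)$.

Let $L_1,L_2,L_3$ and $M_1,M_2,M_3$ be the forms attached to $\x$ and $\y$ by
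Lemma~\ref{lem:good}. The $36$ products $L_rM_sX_t$ span the space of real cubic
forms vanishing at both points. To see this, take real coordinates
$Y_0,\dots,Y_3$ in which $\x=\ee_0$ and $\y=\ee_1$. The space is spanned by the
cubic monomials other than $Y_0^3$ and $Y_1^3$. Each of these is divisible by
some $Y_aY_b$ with $a\neq0$ and $b\neq1$, and then $Y_a$ is a combination of the
$L_r$, while $Y_b$ is a combination of the $M_s$.

We may therefore write $H_1-H_0=\sum c_{rst}L_rM_sX_t$ with $c_{rst}\in\RR$. The
form
\[
 H=H_0+\sum\lfloor c_{rst}\rfloor L_rM_sX_t
\]
is integral, takes the required values, and satisfies $|H-H_1|\ll B^{4/5}$.

For (i), take $H_0=mM^3$ and $H_1=mX_k^3/x_k^3$, where now $M(\x)=1$ and
$|x_k|\geq B$. Their difference vanishes at $\x$, so it is a real combination of
the forms $L_rX_sX_t$. These have norm $O(B^{2/5})$, and we round as before.
\end{proof}

Part (ii) is most useful when $h$ is large. The next lemma accounts for the
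remaining pairs.

\begin{lemma}\label{lem:close}
For each $\x\in\Xi$ we have
\[
 \sum_{\substack{\y\in\Xi\setminus\{\pm\x\}\\ h(\x,\y)\leq18B^2/w}}
 \frac1{h(\x,\y)}\ll\frac{B^2}{w}.
\]
\end{lemma}

\begin{proof}
We may assume that $|x_0|\geq B$. One of the forms $L_r$ attached to $\x$ is
non-zero at $\z$, whence
\[
 B\leq|x_0L_r(\z)|=|L_r(x_0\z-z_0\x)|\ll B^{2/5}h.
\]
Thus $h\gg B^{3/5}$ in every term.

We count the $\y$ with $U<h\leq2U$ by means of~\eqref{eq:split}, normalising $\z$
so that $0\leq z_0<|x_0|$. There are $O(B)$ choices for $z_0$. Since
$|x_0z_i-x_iz_0|\leq2U$, there are then $O(U/B+1)$ choices for each of
$z_1,z_2,z_3$. There are $O(B^2/U)$ choices for $g$ by~\eqref{eq:gh}, and $O(1)$
choices for $n$ because $|nx_0+gz_0|\leq3B$. These $\y$ therefore contribute
\[
 \ll\frac1U\cdot B\left(\frac UB+1\right)^3\frac{B^2}{U}\ll U+\frac{B^3}{U^2}.
\]
Summing over dyadic $U$ with $B^{3/5}\ll U\ll B^2/w$ gives
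$O(B^2/w+B^{9/5})=O(B^2/w)$.
\end{proof}

\section{The local count}\label{sec:local}

For $F\in\cF$ and $m\in\ZZ$, let $N_F(m)=\#\{\x\in\Xi:F(\x)=m\}$. We define
\[
 \cI=\{m\in W\ZZ:|m|\leq AB^3/w^3\},\qquad
 N_F^{\loc}=\frac1{\#\cI}\sum_{m\in\cI}N_F(m).
\]
In this section we show that $N_F^{\loc}$ is rarely much smaller than $w$ when
$F$ is locally soluble. Throughout, $\eta$ is a parameter with
$1/w\leq\eta\leq1$.

\subsection{The finite places}

For $q\geq1$, put
\[
 \sigma_q(F)=q^{-3}\,\#\{\x\bmod q:\gcd(\x,q)=1,\ F(\x)\equiv0\bmod q\}.
\]
This depends only on $F$ modulo $q$, and it is positive if $F\in\cF^{\loc}(A)$.

\begin{lemma}\label{lem:finite}
There are $O(\eta A^{20})$ forms $F\in\cF(A)$ with $0<\sigma_W(F)<\eta^{16}$.
\end{lemma}

\begin{proof}
Let $\mu(q)$ be the mean of $\sigma_q(F)^{-1/16}$ over all $F$ modulo $q$, where
terms with $\sigma_q(F)=0$ are counted as zero. Each class modulo $W$ contains
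$O(A^{20}/W^{20})$ members of $\cF(A)$, so by Markov's inequality it is enough to
show that $\mu(W)\ll1$. The function $\mu$ is multiplicative, by the Chinese
remainder theorem. Hence it suffices to prove that
\begin{equation}\label{eq:mu}
 \mu(p^k)\leq1+O(p^{-17/16})
\end{equation}
for every prime power $p^k$. Let $F$ be uniformly distributed modulo $p^k$, and
put
\[
 \sigma=\sigma_{p^k}(F),\qquad
 u=p^{-3}\,\#\{\x\in\FF_p^4:F(\x)=0,\ \nabla F(\x)\neq\mathbf 0\}.
\]

We first record two lower bounds for $\sigma$. Suppose that $p\nmid\x$, that
$p^{2e+1}\mid F(\x)$ with $2e+1\leq k$, and that some partial derivative, say
$\partial_0F(\x)$, has $p$-adic valuation $e$. Alter $x_1,x_2,x_3$ by arbitrary
multiples of $p^{2e+1}$ and solve for $x_0$ by Hensel's lemma. This gives at
least $p^{3(k-2e-1)}$ zeros of $F$ modulo $p^k$, all congruent to $\x$ modulo
$p$. Taking $e=0$ shows that $\sigma\geq u$. Next, whenever $\sigma>0$, fix a zero
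$\x$ counted by $\sigma$ and define $e(F)$ by $p^{e(F)}=\gcd(p^k,\nabla F(\x))$.
Then
\begin{equation}\label{eq:hensel}
 \sigma\geq p^{-6e(F)-3}.
\end{equation}
This follows from the above if $2e(F)+1\leq k$, and from $\sigma\geq p^{-3k}$
otherwise.

The vector $\ee_0$ is counted by $u$ exactly when, modulo $p$, the coefficient of
$X_0^3$ vanishes and those of $X_0^2X_1,X_0^2X_2,X_0^2X_3$ do not all vanish. This
has probability $p^{-1}(1-p^{-3})$. The corresponding event for $\ee_1$ involves
four other coefficients. By changing coordinates, we see that every non-zero
vector is counted with this probability, and that any two non-proportional
vectors are counted independently. There are fewer than $p^5$ proportional pairs
of non-zero vectors. Hence $u$ has mean $(1-p^{-4})(1-p^{-3})$ and variance at
most $p^{-6}\cdot p^5\cdot p^{-1}$, so that
\begin{equation}\label{eq:u}
 \Ex(u-1)\ll p^{-2},\qquad \Ex(u-1)^2\ll p^{-2}.
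\end{equation}

If $u\geq\frac12$, then Taylor's theorem gives
\[
 \sigma^{-1/16}\leq u^{-1/16}\leq1-\tfrac1{16}(u-1)+(u-1)^2.
\]
The right-hand side is positive for all real $u$. By~\eqref{eq:u}, the forms with
$u\geq\frac12$ therefore contribute at most $1+O(p^{-2})$ to $\mu(p^k)$.

The event $u<\frac12$ has probability $O(p^{-2})$, again by~\eqref{eq:u}.
Moreover, if $e(F)=e\geq1$, then $F$ and $\nabla F$ vanish modulo $p^e$ at one of
the at most $2p^{3e}$ points of $\PP^3(\ZZ/p^e\ZZ)$. At a given point this has
probability $p^{-4e}$, as one sees by moving the point to $\ee_0$. So the event
$e(F)=e$ has probability at most $2p^{-e}$. By~\eqref{eq:hensel}, the forms with
$u<\frac12$ contribute
\[
 \ll\sum_{e\geq0}\min(p^{-2},p^{-e})\,p^{(6e+3)/16}\ll p^{-2+15/16}
\]
to $\mu(p^k)$. This proves~\eqref{eq:mu}.
\end{proof}

\subsection{The real place}

\begin{lemma}\label{lem:real}
All but $O(\eta A^{20})$ forms $F\in\cF(A)$ satisfy $|\nabla F(\bxi)|>\eta A$ for
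every $\bxi\in\RR^4$ with $|\bxi|=2$.
\end{lemma}

\begin{proof}
Choose $O(\eta^{-3})$ points $\bzeta$ with $|\bzeta|=2$ such that every $\bxi$
with $|\bxi|=2$ is within $\eta$ of one of them. An exceptional form satisfies
$|\nabla F(\bzeta)|\ll\eta A$ for one of these points. Fix $\bzeta$, with
$|\zeta_0|=2$ say. Let $a_i$ be the coefficient of $X_0^2X_i$ for $0\leq i\leq3$,
and fix the other sixteen coefficients. For $i\geq1$, the derivative
$\partial_iF(\bzeta)$ is $4a_i$ plus a fixed number, which leaves $O(\eta A)$
choices for $a_i$. After that, $\partial_0F(\bzeta)$ is $12a_0$ plus a fixed
number, which leaves $O(\eta A)$ choices for $a_0$. The number of exceptional
forms is thus $O(\eta^{-3}A^{16}(\eta A)^4)$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:local}
All but $O(\eta A^{20})$ forms $F\in\cF^{\loc}(A)$ satisfy
$N_F^{\loc}\gg\eta^{22}w$.
\end{proposition}

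\begin{proof}
Let $\bxi$ be a real zero of $F$ with $|\bxi|=2$, and put $f=F/A$. By
Lemmas~\ref{lem:finite} and~\ref{lem:real}, we may assume that
$\sigma_W(F)\geq\eta^{16}$ and, after permuting the variables, that
$|\partial_0f(\bxi)|>\eta$.

Let $c>0$ be a sufficiently small absolute constant. If
$|t_i-\xi_i|\leq c^2\eta^2$ for $1\leq i\leq3$, then
\[
 f(\xi_0\pm c\eta,t_1,t_2,t_3)=\pm c\eta\,\partial_0f(\bxi)+O(c^2\eta^2),
\]
with an implied constant independent of $c$. These two values have opposite
signs, so $f(r,t_1,t_2,t_3)=0$ for some $r$ with $|r-\xi_0|\leq c\eta$. If
$|t_0-r|\leq c/w^3$, then $1\leq|\bt|\leq3$ and $|f(\bt)|\leq1/w^3$. Scaling by $B$,
we obtain a set $\cR\subset\RR^4$ on which
\[
 B\leq|\x|\leq3B,\qquad |F(\x)|\leq AB^3/w^3.
\]
In $\cR$, the triple $(x_1,x_2,x_3)$ ranges over a cube of side $2c^2\eta^2B$, and
for each triple $x_0$ ranges over an interval of length $2cB/w^3$. Hence every
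class of $\ZZ^4$ modulo $q$ has
\[
 \frac{v}{q^4}+O\left(\frac{B^3}{q^3}+1\right)
\]
points in $\cR$, where $v=16c^7\eta^6B^4/w^3$.

Consider one of the $\sigma_W(F)W^3$ classes modulo $W$ counted by $\sigma_W(F)$.
An imprimitive point of $\cR$ in this class is divisible by a prime $p\leq3B$
with $p\nmid W$, and for each $p$ such points lie in one class modulo $pW$.
Removing these points and the special points, we find from Lemma~\ref{lem:good}
that the class contains at least
\[
 \frac v{W^4}\Bigl(1-\sum_p\frac1{p^4}\Bigr)-O(B^{39/10})\gg\frac v{W^4}
\]
good points of $\cR$. Here we have used that $v/W^4=B^{4-o(1)}$. Each of these
points has $F(\x)\in\cI$. Since $\#\cI\ll AB^3/(w^3W)$, we conclude that
\[
 N_F^{\loc}\gg\frac{w^3W}{AB^3}\cdot\sigma_W(F)W^3\cdot\frac v{W^4}
 \gg\sigma_W(F)\,\eta^6w\geq\eta^{22}w.\qedhere
\]
\end{proof}

\section{The variance estimate}\label{sec:variance}

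Let $\Prob$ be the probability measure on $\cF$ which gives $F$ the mass
$Z^{-1}\exp(-|F|/A)$, where $Z=\sum_{F\in\cF}\exp(-|F|/A)\ll A^{20}$. In this
section $\Ex$ denotes expectation with respect to $\Prob$. By the triangle
inequality, for any $S\subset\cF$ and $H\in\cF$ we have
\begin{equation}\label{eq:translate}
 \exp(-|H|/A)\,\Prob(S)\leq\Prob(S+H)\leq\exp(|H|/A)\,\Prob(S).
\end{equation}

\begin{lemma}\label{lem:upper}
Let $\x\in\Xi$, $\y\in\Xi\setminus\{\pm\x\}$ and $a,b\in\ZZ$. Then
\[
 \Prob(F(\x)=a)\ll\frac1{AB^3},\qquad
 \Prob(F(\x)=a,\ F(\y)=b)\ll\frac1{A^2B^4h}.
\]
\end{lemma}

\begin{proof}
Let $S=\{F:F(\x)=a\}$. For each integer $j$ with $0\leq j\leq AB^3$,
Lemma~\ref{lem:interpolate}(i) provides a form $H_j$ with $H_j(\x)=j$ and
$|H_j|\ll A$. The sets $S+H_j$ are disjoint, and each has probability
$\gg\Prob(S)$ by~\eqref{eq:translate}. Hence $AB^3\,\Prob(S)\ll1$.

Now let $S'=\{F\in S:F(\y)=b\}$. For each integer $j$ with $0\leq j\leq ABh$,
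Lemma~\ref{lem:interpolate}(ii) provides a form $H_j'$ with $H_j'(\x)=0$,
$H_j'(\y)=gj$ and $|H_j'|\ll A$. The sets $S'+H_j'$ are disjoint subsets of $S$,
and so $ABh\,\Prob(S')\ll\Prob(S)$.
\end{proof}

\begin{proposition}\label{prop:variance}
We have
\[
 \sum_{F\in\cF(A)}\bigl(N_F(0)-N_F^{\loc}\bigr)^2\ll wA^{20}.
\]
\end{proposition}

\begin{proof}
Each $F\in\cF(A)$ has mass $\gg A^{-20}$. By the Cauchy--Schwarz inequality, it
therefore suffices to show that $\Ex(N_F(0)-N_F(m))^2\ll w$ for each $m\in\cI$.
This expectation is the sum over $\x,\y\in\Xi$ of
\[
 C(\x,\y)=\Ex\bigl[(\one_{F(\x)=0}-\one_{F(\x)=m})
                   (\one_{F(\y)=0}-\one_{F(\y)=m})\bigr].
\]
Writing $S_{a,b}=\{F:F(\x)=a,\ F(\y)=b\}$, we have
\begin{equation}\label{eq:four}
 C(\x,\y)=\bigl(\Prob(S_{0,0})-\Prob(S_{0,m})\bigr)
          -\bigl(\Prob(S_{m,0})-\Prob(S_{m,m})\bigr).
\end{equation}
We divide the pairs into three classes, recalling that $B=wA$.

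If $\y=\pm\x$, then $C(\x,\y)\ll1/(AB^3)$ by Lemma~\ref{lem:upper}. There are
$O(B^4)$ such pairs, and they contribute $O(w)$.

If $\y\neq\pm\x$ and $h\leq18B^2/w$, then $C(\x,\y)\ll1/(A^2B^4h)$ by
Lemma~\ref{lem:upper}. By Lemma~\ref{lem:close}, these pairs contribute
\[
 \ll B^4\cdot\frac1{A^2B^4}\cdot\frac{B^2}{w}=w.
\]

Finally, suppose that $\y\neq\pm\x$ and $h>18B^2/w$. Then $g<w$
by~\eqref{eq:gh}, so $g$ divides $W$ and hence $m$. Since $|m|\leq AB^3/w^3$,
Lemma~\ref{lem:interpolate}(ii) provides a form $H$ with
\[
 H(\x)=0,\qquad H(\y)=m,\qquad |H|\ll\frac A{w^2}+B^{4/5}\ll\frac A{w^2}.
\]
We have $S_{a,m}=S_{a,0}+H$ for every $a$. Thus~\eqref{eq:translate} and
Lemma~\ref{lem:upper} give
\[
 \Prob(S_{a,0})-\Prob(S_{a,m})\ll\frac{\Prob(S_{a,0})}{w^2}
 \ll\frac1{w^2A^2B^4h}\ll\frac1{wA^2B^6}.
\]
By~\eqref{eq:four}, the same bound holds for $C(\x,\y)$. There are $O(B^8)$ pairs
in all, so this class also contributes $O(w)$.
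\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

Both theorems follow from the next estimate, which
is~\cite[Proposition~5.1]{BZ} with $1/45$ in place of $1/72$.

\begin{proposition}\label{prop:exceptional}
Uniformly for $1\leq\phi\leq(\log A)^{1/2}$, we have
\[
 \#\{V\in\VV^{\loc}(A):\mathfrak M(V)>\phi A\}\ll\phi^{-1/45}A^{20}.
\]
\end{proposition}

\begin{proof}
The bound is trivial for $\phi<6$. Otherwise, take $w=\lfloor\phi/6\rfloor$ and
$\eta=w^{-1/45}$. Every good point has $\norm{\x}\leq6B\leq\phi A$. Each surface
being counted is therefore defined by a form $F\in\cF^{\loc}(A)$ with $N_F(0)=0$.
By Proposition~\ref{prop:local}, all but $O(\eta A^{20})$ of these forms satisfy
\[
 \bigl(N_F(0)-N_F^{\loc}\bigr)^2\gg\eta^{44}w^2.
\]
Proposition~\ref{prop:variance} now shows that their total number is
\[
 \ll\eta A^{20}+\frac{wA^{20}}{\eta^{44}w^2}=2w^{-1/45}A^{20}.\qedhere
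\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A surface without rational points has $\mathfrak M(V)=\infty$, so
Proposition~\ref{prop:exceptional} with $\phi=(\log A)^{1/2}$ gives the stated
bound. Its left-hand side equals $\#\VV^{\loc}(A)/\#\VV(A)-\rho(A)$, and hence
$\rho(A)\to\rho^{\loc}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
We make the same deduction as in~\cite{BLS,BZ}. Fix $\phi\geq1$. When $A$ is
large enough, we have $\psi(u)\geq\phi^2u$ for all $u>A/\phi$. A surface
$V\in\VV^{\loc}(A)$ with $\mathfrak M(V)>\psi(\norm{\ba_V})$ then satisfies either
$\norm{\ba_V}\leq A/\phi$ or $\mathfrak M(V)>\phi A$. By
Proposition~\ref{prop:exceptional}, such surfaces make up a proportion
$O(\phi^{-20}+\phi^{-1/45})$ of $\VV(A)$ for all large $A$. Since $\phi$ is
arbitrary, this proportion tends to zero. The theorem follows, because every
surface with $\mathfrak M(V)<\infty$ is everywhere locally soluble.
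\end{proof}

\end{document}
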